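\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cW}{{\cal W}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large\bf Sub-permille statistical sensitivity to the $Z$ coupling\\[1mm]
of the electron neutrino from hard photons at the $Z$ pole}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The coupling of the $Z$ boson to $\nu_e$ can be extracted from the interference of $Z$ and $W$ exchange in $e^+e^-\to\nu\bar\nu\gamma$. Radiative return to the $Z$ peak at FCC-ee is projected to give a statistical error of 1\% at 161~GeV, or 0.5\% in a dedicated run at 105~GeV. We use instead photons of 5--27~GeV in the planned $Z$-pole run, for which the interference amounts to 30\% of the rate. From the complete tree amplitude we derive analytic bounds on the statistical error. With 125~ab$^{-1}$ it is below 0.029\%, and below 0.046\% when further radiation is included in leading-logarithmic approximation. The dependence on the calorimeter energy scale is reduced by a factor of about 40 or more. At tree level, a ratio of event counts that needs no luminosity gives an error below 0.093\%. Three counts determine the $\nu_e$ fraction of invisible $Z$ decays even if the $W$ coupling is also unknown. Reaching these figures as total errors will require better radiative corrections and a detector study.
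\end{abstract}

\section{Introduction}

The $Z$ couplings of the three charged leptons have been compared with one another at the per-mille level. For neutrinos, the $Z$ line shape gives a similar precision only on the sum of the squared couplings, $N_\nu$~\cite{LEP}. One flavour can nevertheless be singled out in $e^+e^-$ collisions. Only $\nu_e\bar\nu_e$ pairs are also produced by $W$ exchange, so the $Z$--$W$ interference in $e^+e^-\to\nu\bar\nu\gamma$ is proportional to the $Z\nu_e\bar\nu_e$ coupling. We write this coupling as $g\equiv g_Z^{\nu_e}$, with $g=1$ in the Standard Model (SM).

In this paper we show that the baseline $Z$-pole run of FCC-ee has a statistical sensitivity to $g$ at least ten times better than the best projection for a direct measurement that we know of. All our numbers follow from the formulas given below. No event generator or detector simulation has been used.

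\section{Earlier work on the $Z\nu_e\bar\nu_e$ coupling}

The reference projection is that of Aleksan and Jadach~\cite{AJ}, who quote $g=1.06\pm0.18$ from neutrino scattering. They proposed to measure the skewness of the radiative-return peak in the photon spectrum, and obtained the statistical errors
\begin{equation}
\delta g\simeq 1\%\quad(161~{\rm GeV},\ 10~{\rm ab}^{-1}),\qquad
\delta g\simeq 0.5\%\quad(105~{\rm GeV},\ 13~{\rm ab}^{-1}).
\label{eq:AJ}
\end{equation}
Their 1\% becomes 1.4\% or 2.4\% for a calorimeter with a stochastic term of 5\% or 10\%. They listed the spectrum away from the peak as a subject for future study. Carena et al.~\cite{Carena} had earlier used the interference at recoil masses above $M_Z$. More recently, a precision of about 1\% has been projected for polarized Higgs factories~\cite{Madison}, and a few-percent test of neutrino couplings for Belle~II~\cite{Belle}.

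The work closest to ours in its event sample is that of Liao and Zhang~\cite{LZ}. They used single photons at CEPC, including hard photons at the $Z$ pole, to project limits of about 0.002 (90\% C.L.) on $ee\nu\nu$ contact couplings. They did not consider $g$. However, a contact coupling interferes with the $Z$ much as the $W$ does, and their limits are of the size one expects from our counting result at their luminosity. Their analysis uses absolute rates and a factorized approximation for the photon. We work with the complete amplitude, construct observables that need no absolute normalization, and bound the response to calibration errors.

Within particular frameworks $g$ can also be inferred very precisely from other couplings. Examples are the dimension-six effective theory~\cite{SMEFT} and models with non-unitary mixing~\cite{Gabrielli}. A direct measurement tests the relations that such inferences assume.

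\section{The method}

Consider $e^-(p_1)\,e^+(p_2)\to\nu(q_1)\,\bar\nu(q_2)\,\gamma(k)$ with massless leptons, and define
\begin{equation}
v=\frac{E_\gamma}{E_{\rm beam}},\quad c=\cos\theta_\gamma,\quad s'=s(1-v),\quad
\kappa_i=2p_i\cdot k,\quad h_i=s-\kappa_i .
\end{equation}
We show in Section~4 that the tree cross section is exactly
\begin{equation}
\frac{d\sigma}{dv\,dc}=\frac{\alpha}{\pi}\,\frac{h_1^2+h_2^2}{s^2\,v(1-c^2)}\,
\frac{G_F^2s'}{6\pi}
\Big[N_\nu(g_L^2+g_R^2)|\chi|^2+2g\rho\,g_L F_1\,\re\chi+\rho^2F_2\Big].
\label{eq:master}
\end{equation}
Here $\chi=M_Z^2/(M_Z^2-s'-iM_Z\Gamma_Z)$, $g_R=\sin^2\theta_W$ and $g_L=g_R-\frac12$. The factor $\rho$ rescales the $W$ amplitude and equals 1 in the SM. The functions $F_{1,2}(v,c)$ contain the $W$ propagators and the $WW\gamma$ vertex, and tend to 1 as $M_W\to\infty$. As in Ref.~\cite{AJ}, $g$ is varied at fixed $N_\nu$, which is taken from the line shape.

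Our inputs are $M_Z=91.188$~GeV, $\Gamma_Z=2.4955$~GeV, $M_W=80.369$~GeV, $\sin^2\theta_W=0.2315$, $G_F=1.16638\cdot10^{-5}$~GeV$^{-2}$ and $1/\alpha=137.036$. We put $s=M_Z^2$, $N_\nu=3$, $\rho=1$ and integrate over $|c|<c_0=\cos\theta_0$. This gives $\sigma=\sigma_Z-g\sigma_I+\sigma_W$, with
\begin{equation}
\sigma_Z=C_Z\!\int\!\frac{d\mu}{v^2+\gamma_Z^2},\qquad
\sigma_I=C_I\!\int\!\frac{vF_1\,d\mu}{v^2+\gamma_Z^2},\qquad
\sigma_W=\int\! F_2\,d\mu,
\label{eq:three}
\end{equation}
\begin{equation}
d\mu=\frac{\alpha G_F^2M_Z^2}{3\pi^2}\,\frac{1-v}{v}
\left[\Big(1-v+\frac{v^2}{2}\Big)\ln\frac{1+c_0}{1-c_0}-\frac{c_0v^2}{2}\right]dv .
\end{equation}
In these integrals $F_{1,2}$ are averaged over $c$. The constants are $\gamma_Z=\Gamma_Z/M_Z$, $C_Z=3(g_L^2+g_R^2)=0.37705$ and $C_I=2|g_L|=0.537$, and the prefactor in $d\mu$ is 108.56~fb. An event count with integrated luminosity $L$ measures $g$ with the error
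\begin{equation}
\delta g=\frac{\sqrt{\sigma}}{\sigma_I\sqrt L}.
\label{eq:count}
\end{equation}

The advantage of leaving the resonance can be read from Eq.~(\ref{eq:three}). Where $\sigma_Z$ dominates, the information $\sigma_I^2/\sigma$ in a small interval is proportional to $v^2d\mu/(v^2+\gamma_Z^2)$. It has no resonant enhancement, because the growth of the relative interference makes up for the falling rate. Far from the peak, the same information comes as a large effect in a smooth spectrum, which is much easier to calibrate.

Hard photons also allow the QED background to be removed kinematically. We veto events with more than $E_{\rm v}=0.4$~GeV of other visible energy at angles above $\theta_{\rm v}$ from the beams. Transverse momentum balance then forbids every final state without neutrinos, in particular $e^+e^-\gamma$, provided
\begin{equation}
v\sin\theta_\gamma>(2-v)\sin\theta_{\rm v}+E_{\rm v}/E_{\rm beam}.
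\label{eq:veto}
\end{equation}
Bins 1--4 of Table~\ref{tab:bins} satisfy this condition for $\theta_{\rm v}=50$~mrad. This veto angle is an assumption. It lies somewhat below the 64--86~mrad fiducial range of the FCC-ee luminometer~\cite{Lumi}. We therefore also consider a fallback bin $4'$, for which $\theta_{\rm v}=115$~mrad is enough.

\section{Matrix element}

The tree matrix element has long been known~\cite{Berends,Bardin}, and compact spinor expressions exist for the crossed process of $W\gamma$ production~\cite{DKS}. We derive it in a form from which bounds on $F_{1,2}$ follow for all photon angles. In this section $M_W=1$, so that $s=1.2874$ at the $Z$ pole.

\subsection{Amplitude}

Let $t_i=(p_i-q_i)^2$, $u_1=(p_1-q_2)^2$ and $u_2=(p_2-q_1)^2$. Introduce the outgoing momenta $(k_1,\dots,k_5)=(-p_1,-p_2,q_1,q_2,k)$, with $s_{ij}=\av{ij}[ji]$, and the currents $J_1^\mu=\langle3|\gamma^\mu|1]$ and $J_2^\mu=\langle2|\gamma^\mu|4]$. Up to a constant, the three $W$ diagrams sum to
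\begin{equation}
\begin{split}
A_W&=\frac{\langle3|\slashed J_2(\slashed k_1+\slashed k_5)\slashed\varepsilon|1]}{s_{15}(t_2-1)}
-\frac{\langle2|\slashed\varepsilon(\slashed k_2+\slashed k_5)\slashed J_1|4]}{s_{25}(t_1-1)}
+\frac{V}{(t_1-1)(t_2-1)},\\
V&=2\big[(\varepsilon\cdot J_1)(k\cdot J_2)-(\varepsilon\cdot J_2)(k\cdot J_1)
-(J_1\cdot J_2)\,\varepsilon\cdot(k_2+k_4)\big].
\end{split}
\end{equation}
The sum vanishes for $\varepsilon\to k$, which checks the relative signs.

For positive photon helicity choose $\varepsilon^\mu=\langle2|\gamma^\mu|5]/(\sqrt2\av{25})$. The second term is then zero. By the Fierz identity and momentum conservation, the first term equals $-2\sqrt2\av{32}^2[43]/\big(\av{15}\av{25}(t_2-1)\big)$, and $V=2\sqrt2\av{32}^2[54][31]/\av{25}$. Using $\av{13}[43]-\av{15}[54]=\av{12}[24]$ we obtain
\begin{equation}
A_W=\frac{2\sqrt2\av{32}^2[43]}{\av{15}\av{25}}\;\cW,\qquad
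\cW=\frac{1-\tau}{(1-t_1)(1-t_2)},\qquad
\tau=\frac{[31]\av{12}[24]}{[43]} .
\end{equation}
The modulus of $\tau$ is immediate, and its real part is a trace of four Dirac matrices:
\begin{equation}
|\tau|^2=r^2t_1t_2,\qquad \re\tau=\frac{u_1u_2-t_1t_2-ss'}{2s'},\qquad r\equiv\sqrt{s/s'} .
\label{eq:tau}
\end{equation}

For left-handed electrons the $Z$ diagrams have the same spinor prefactor, with $\cW$ replaced by $g\,g_L\chi$. The squared prefactor is proportional to $s'u_2^2/(\kappa_1\kappa_2)$. The other photon helicity follows from CP, which exchanges the indices 1 and 2 of the invariants. Right-handed electrons couple only to the $Z$, with weight $t_1^2+t_2^2$. The imaginary part of $\cW$ is odd under reflection in the plane of the beams and the photon, so it drops out of the integrated interference.

Integration over the neutrino direction now gives Eq.~(\ref{eq:master}), normalized by the known contact limit~\cite{Contact}, with
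\begin{equation}
F_1=\av{\re\cW},\qquad F_2=\av{|\cW|^2}\ge F_1^2 .
\label{eq:Fdef}
\end{equation}
The average is taken with weight $u_1^2+u_2^2$. The bounds below depend only on $s$ and $v$, so it is enough to prove them for the weight $u_2^2$.

\subsection{Angular moments}

Put $X=-t_1$, $Y=-t_2$, $T=-\re\tau$, $K=\kappa_1\kappa_2$, $m=sv/2$ and $d=K/h_2$. The kinematics gives
\[
\kappa_1+\kappa_2=2m,\qquad h_1=s'+\kappa_2,\qquad h_2=s'+\kappa_1,\qquad h_1h_2=ss'+K .
\]
It follows that $K\le m^2$ and $d=s+s'-h_2-ss'/h_2\le(\sqrt s-\sqrt{s'})^2\le 2m$.

In the $\nu\bar\nu$ rest frame let $\mathbf n$, $\mathbf a$ and $-\mathbf b$ be the directions of the neutrino, the electron and the positron. Then $1-\mathbf a\cdot\mathbf b=2K/(h_1h_2)$ and $u_i=-h_i-t_i$, so that
\begin{equation}
X=\frac{h_1}{2}(1-\mathbf n\cdot\mathbf a),\qquad
Y=\frac{h_2}{2}(1-\mathbf n\cdot\mathbf b),\qquad
T=\frac{h_2X+h_1Y-K}{2s'} .
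\end{equation}
Since $|\mathbf a+\mathbf b|^2=4ss'/(h_1h_2)$ and $h_1h_2\le(s+s')^2/4$,
\begin{equation}
T=\frac s2-\frac{h_1h_2}{4s'}\,\mathbf n\cdot(\mathbf a+\mathbf b)\ \ge\ -\frac{s(r-1)^2}{4r}.
\label{eq:Tmin}
\end{equation}
The weight $u_2^2\propto(1+\mathbf n\cdot\mathbf b)^2$ has the moments $\av{\mathbf n}=\mathbf b/2$ and $\av{n_in_j}=(3\delta_{ij}+b_ib_j)/10$. Therefore
\begin{equation}
\av X=\frac{h_1}4+\frac d2,\qquad \av Y=\frac{h_2}4,\qquad \av T=\frac s4,\qquad
\av{|\tau|^2}=\frac{s^2}{10}\Big(1+\frac{3K}{2ss'}\Big).
\label{eq:mom}
\end{equation}
We shall also need
\[
\Delta\equiv X+Y-2T=-m+\mathbf n\cdot\mathbf e,\qquad
\mathbf e=\frac{\kappa_1h_1\mathbf a+\kappa_2h_2\mathbf b}{2s'} .
\]
One finds $\mathbf e\cdot\mathbf b=m+d$ and $\mathbf e^2=m^2+2mK/s'\le m^2r^2$. Hence
\begin{equation}
\av{\Delta^2}=\frac{m^2+3\mathbf e^2-8md+d^2}{10}\le\frac{m^2(1+3r^2)}{10}.
\label{eq:Delta}
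\end{equation}

\subsection{Bounds on $F_1$ and $F_2$}

Assume $s\le4/3$ and $v\le3/4$, so that $r\le2$. Equation~(\ref{eq:Tmin}) then gives $1+T\ge5/6$. Thus $\re\cW=(1+T)/[(1+X)(1+Y)]$ is positive, and equals $1/(1+U)$ with
\[
U=X+Y-T+\frac{(X-T)(Y-T)}{1+T}\le X+Y-T+\frac{3}{10}\Delta^2 .
\]
Jensen's inequality and Eqs.~(\ref{eq:mom}) and (\ref{eq:Delta}) give the lower bound
\begin{equation}
F_1\ge\frac1{1+\bar U},\qquad
\bar U=\frac{s(1-v)}4+\frac s2\big(1-\sqrt{1-v}\big)^2+\frac{3s^2v^2(4-v)}{400(1-v)} .
\label{eq:low}
\end{equation}

For the upper bounds put $\lambda=2/r-1\ge0$. Since $\sqrt{XY}=|\tau|/r$ and $\lambda\le1/r^2$,
\begin{equation}
|\cW|\le\frac{1+|\tau|}{(1+|\tau|/r)^2}\le\frac1{1+\lambda|\tau|}.
\label{eq:Wabs}
\end{equation}
Write $(1+\lambda x)^{-n}=1-xf_n(x)$, where $f_n(x)=\lambda\sum_{j=1}^n(1+\lambda x)^{-j}$ is convex and decreasing. For $x=|\tau|$, Jensen's inequality with the additional weight $x$ gives $\av{xf_n(x)}\ge\av x f_n(\av{x^2}/\av x)$. Moreover $\av x\ge\av T=s/4$. Consequently, for $n=1,2$,
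\begin{equation}
F_n\le1-\frac s4f_n(x_*),\qquad x_*=\frac{2s}5\Big(1+\frac{3v^2}{8(1-v)}\Big).
\label{eq:up}
\end{equation}
The function $\bar U$ is convex in $v$, and the bounds (\ref{eq:up}) increase with $v$. Bounds valid throughout a bin are therefore obtained at its edges. They are listed in Table~\ref{tab:bins}.

As a check, for a collinear photon Eq.~(\ref{eq:Fdef}) reduces to $F_n=3\int_0^1(1-y)^2(1+s'y)^{-n}dy$. These are the Born form factors used in Ref.~\cite{LZ}. With them, the Born cross section contained in Eq.~(\ref{eq:master}) at $\sqrt{s'}=100$~GeV is 84.5~pb for $\nu_\mu$, and is larger by 71.5~pb for $\nu_e$. The loop-corrected values in Table~1 of Ref.~\cite{Bardin} are 84.8~pb and 70.8~pb.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{cccccrrrc}
\hline
bin & $v$ & $\theta_0$ & $F_1$ & $F_2$ & $\sigma_Z$ & $\sigma_I^0$ & $\sigma_W^0$ & $\partial\sigma/\partial\epsilon$\\
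\hline
1 & 0.12--0.2 & $60^\circ$ & 0.777--0.821 & 0.603--0.694 & 702.66 & 149.22 & 43.72 & 1429--1472\\
2 & 0.2--0.3 & $30^\circ$ & 0.789--0.842 & 0.622--0.725 & 438.09 & 148.63 & 67.69 & 915--991\\
3 & 0.3--0.4 & $20^\circ$ & 0.801--0.866 & 0.641--0.763 & 158.08 & 76.73 & 49.34 & 326--404\\
4 & 0.4--0.6 & $15^\circ$ & 0.797--0.928 & 0.635--0.867 & 91.50 & 61.37 & 54.70 & 190--295\\
$4'$ & 0.4--0.6 & $30^\circ$ & 0.797--0.928 & 0.635--0.867 & 58.43 & 39.17 & 34.89 & 123--191\\
\hline
\end{tabular}
\caption{Photon bins at $\sqrt s=M_Z$, the bounds on $F_{1,2}$, and the elementary integrals (\ref{eq:three}) in fb. The superscript 0 means that $F_{1,2}$ are set to 1. The last column, also in fb, is the response to the energy scale defined in Section~6.}
\label{tab:bins}
\end{table}

\section{Numerical results}

We take $L=125$~ab$^{-1}$, the FCC-ee baseline at the peak~\cite{FSR}. We assume full efficiency within the cuts and no instrumental background.

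\subsection{Counting measurement}

Multiplying $\sigma_I^0$ and $\sigma_W^0$ by the limits on $F_1$ and $F_2$ gives the intervals of Table~\ref{tab:res}. Bins 1--4 contain about $1.5\cdot10^8$ events, and $\sigma_I/\sigma$ lies between 0.28 and 0.33. Inserting the least favourable ends of the intervals into Eq.~(\ref{eq:count}), we find at tree level
\begin{equation}
\delta g\le\frac{\sqrt{1212}}{343.5\,\sqrt{125000}}<2.9\cdot10^{-4}.
\label{eq:tree}
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{cccccc}
\hline
bins & $\sigma_I$ [fb] & $\sigma_W$ [fb] & $\sigma$ [fb] & $\delta g$, tree & $\delta g$, with radiation\\
\hline
1--4 & 343.5--371.1 & 134.8--164.5 & 1154--1212 & $2.9\cdot10^{-4}$ & $4.6\cdot10^{-4}$\\
2--4 & 227.6--248.6 & 108.4--134.2 & 547.5--594.2 & $3.1\cdot10^{-4}$ & $5.0\cdot10^{-4}$\\
1 & 115.9--122.6 & 26.3--30.4 & 606.5--617.1 & $6.1\cdot10^{-4}$ & $9.5\cdot10^{-4}$\\
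$4'$ & 31.2--36.4 & 22.1--30.3 & 44.2--57.5 & $6.9\cdot10^{-4}$ & $1.2\cdot10^{-3}$\\
\hline
\end{tabular}
\caption{Intervals containing the tree cross sections, and upper bounds on the statistical error of an event count with 125~ab$^{-1}$.}
\label{tab:res}
\end{table}

\subsection{Further initial-state radiation}

The errors (\ref{eq:AJ}) include multiphoton emission, so a fair comparison must allow for it. We use the leading-logarithmic structure-function approximation~\cite{KF}. The beams keep the energy fractions $\xi_1$ and $\xi_2$, and $z=1-\xi_1\xi_2$ has the normalized distribution
\begin{equation}
H(z)=\beta z^{\beta-1}\Big(1+\frac34\beta\Big)-\beta\Big(1-\frac z2\Big),\qquad
\beta=\frac{2\alpha}\pi\Big(\ln\frac s{m_e^2}-1\Big)=0.1077 .
\end{equation}
Keep the observed photon fixed in the laboratory, and mark quantities of the reduced collision with a hat. The measure $dv\,dc/[v(1-c^2)]$ is invariant under longitudinal boosts. The remaining factors of Eq.~(\ref{eq:master}) are evaluated at
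\begin{equation}
\frac{\hat h_{1,2}}{\hat s}=1-\frac{\kappa_{1,2}}{\xi_{2,1}s},\qquad
v\le\hat v\le\frac v{1-z},\qquad v\le 1-\frac{\hat s'}s\le v+z .
\label{eq:red}
\end{equation}
Radiation thus moves the neutrino pair further from the resonance, and $\sigma_Z$ can only decrease. The first inequality of Eq.~(\ref{eq:Wabs}) holds for every $r$ and gives $|\cW|\le\max(1,r/2)$. Hence $\hat s'F_2\le\max(\hat s',\hat s/4)\le s(1-v)$, and $\sigma_W$ stays below $\sigma_W^0$.

For a lower bound on $\sigma_I$, consider first $z\le0.1$. By Eq.~(\ref{eq:red}) the interference integrand, apart from $F_1$, is at least its tree value times
\begin{equation}
1-z\left[\frac1v+\frac1{1-v}+\frac{2v}{(1-v)(1-z)}\right]\ge1-10z
\qquad(0.12\le v\le0.6).
\end{equation}
The integral of $H(z)(1-10z)$ over this range is 0.756. Here $\hat v\le2/3$ and $\hat s\le s$, so Eq.~(\ref{eq:low}) keeps $F_1$ above 0.98 times the lower limit in Table~\ref{tab:bins}. In the soft-photon approximation the veto costs at most a further factor
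\[
\Big(\frac{E_{\rm v}}{0.1E_{\rm beam}}\Big)^{(4\alpha/\pi)\ln(2/\theta_{\rm v})}\simeq0.92 .
\]

Events with $z>0.1$ add to $\sigma_I$ as long as $\hat v\le0.95$, because Eq.~(\ref{eq:Tmin}) then gives $1+T>0$. The region $\hat v>0.95$ requires $z>0.368$, which has probability 0.066. In it $|\cW|\le r/2$ implies $(\hat s'/s)|F_1\re\chi|<0.075$, whereas our tree-level lower bound on this quantity is at least 0.53. This region therefore subtracts less than 1\%.

Altogether, $\sigma_I$ exceeds its lower limit $\sigma_I^-$ in Table~\ref{tab:res} multiplied by $0.756\cdot0.98\cdot0.92-0.01>2/3$. For bins 1--4, in this approximation,
\begin{equation}
\delta g\le\frac{\big(\sigma_Z+\sigma_W^0-\frac23\sigma_I^-\big)^{1/2}}{\frac23\sigma_I^-\sqrt L}
=\frac{\sqrt{1377}}{229\,\sqrt{125000}}<4.6\cdot10^{-4}.
\label{eq:main}
\end{equation}
This is our main result. It improves on the two errors of Eq.~(\ref{eq:AJ}) by factors of more than 20 and 10. The larger luminosity accounts for only part of the gain: with 13~ab$^{-1}$, Eq.~(\ref{eq:main}) would still give less than 0.15\%.

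\subsection{Measurement without the luminosity}

The skewness used in Ref.~\cite{AJ} does not depend on the overall normalization. The same is true of the ratio of bin counts $R=(n_2+n_3+n_4)/n_1$. With $a=\sigma_I/\sigma$, Table~\ref{tab:res} gives
\[
-\frac{\partial\ln R}{\partial g}=a_{2\text{--}4}-a_1\ge0.383-0.203=0.180 .
\]
At tree level the statistical error is therefore
\begin{equation}
\delta g\le\frac{\sqrt{1/606.5+1/547.5}}{0.180\,\sqrt{125000}}<9.3\cdot10^{-4}.
\label{eq:ratio}
\end{equation}

\subsection{Measurement without the luminosity and the $W$ coupling}

Near the resonance $\sigma_W$ is negligible, and only the product $g\rho$ can be observed. In our bins all three terms of Eq.~(\ref{eq:three}) are sizeable, so the two factors can be separated.

Let ${\cal N}$ be an unknown common normalization. For bin $i$ define $y_i=n_i/(L\sigma_Z)$, $P_i=\sigma_I/\sigma_Z$ and $Q_i=\sigma_W/\sigma_Z$. The expected values are
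\begin{equation}
y_i=b_0-b_1P_i+b_2Q_i,\qquad (b_0,b_1,b_2)={\cal N}\,(N_\nu/3,\ g\rho,\ \rho^2).
\end{equation}
Both ${\cal N}$ and $\rho$ cancel in
\begin{equation}
\tilde g^{\,2}\equiv\frac{b_1^2}{b_0b_2}=\frac{3g^2}{N_\nu}
=3\,\frac{\Gamma(Z\to\nu_e\bar\nu_e)}{\Gamma(Z\to{\rm invisible})}.
\end{equation}

To bound the error we use bins 1, 2 and 4. Put $D_{ij}=(y_j-y_i)/(P_j-P_i)$ and $G_{ij}=(Q_j-Q_i)/(P_j-P_i)$. Then
\[
b_2=\frac{D_{24}-D_{12}}{G_{24}-G_{12}},\qquad b_1=b_2G_{12}-D_{12},\qquad b_0=y_1+b_1P_1-b_2Q_1 .
\]
Linearizing at the SM point gives
\begin{equation}
d\tilde g=-\frac{dy_1}2-\Big(1-\frac{P_1}2+\zeta\Big)dD_{12}+\zeta\,dD_{24},\qquad
\zeta=\frac{(1-P_1/2)G_{12}-(1-Q_1)/2}{G_{24}-G_{12}} .
\label{eq:lin}
\end{equation}
Table~\ref{tab:bins} provides the ranges
\[
\begin{array}{lll}
P_1\in[0.1650,0.1744],& P_2\in[0.2676,0.2857],& P_4\in[0.5345,0.6225],\\
Q_1\in[0.0375,0.0432],& Q_2\in[0.0961,0.1121],& Q_4\in[0.3796,0.5184].
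\end{array}
\]
In addition, the Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:three}), with $F_2\ge F_1^2$, gives $Q_i\ge(C_Z/C_I^2)P_i^2\ge1.307P_i^2$.

Under these constraints $G_{12}$ is largest and $G_{24}$ smallest at $(P_2,Q_2)=(0.2676,0.1121)$, with $P_1=0.1744$, $P_4=0.5389$ and $Q_{1,4}=1.307P_{1,4}^2$. One finds $0.43\le G_{12}\le0.777$ and $G_{24}\ge0.985$, so the system is nonsingular and $|\zeta|\le1.13$.

The coefficients of $dy_1$, $dy_2$ and $dy_4$ in Eq.~(\ref{eq:lin}) are then at most 21.5, 26.6 and 4.6 in modulus. The independent errors $\sqrt{\sigma/L}/\sigma_Z$ of these three variables are at most 1.00, 1.25 and 2.94 in units of $10^{-4}$. Adding in quadrature, we obtain at tree level
\begin{equation}
\delta\tilde g<4.2\cdot10^{-3}.
\label{eq:frac}
\end{equation}
This is a worst case over the allowed form factors. With $F_{1,2}$ at the midpoints of their intervals, Eq.~(\ref{eq:lin}) gives $1.5\cdot10^{-3}$.

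\section{Detector effects and external inputs}

Suppose the photon energy is mismeasured by a factor $1+\epsilon$. The cross section in a bin $[v_1,v_2]$ then changes by $\epsilon\,[\Phi(v_1)-\Phi(v_2)]$, where $\Phi=v\,d\sigma/dv$. This response is the last column of Table~\ref{tab:bins}. Relative errors in the normalization, in $N_\nu$ and in $\rho$ have the responses $\sigma$, $\sigma_Z$ and $2\sigma_W-\sigma_I$.

For a count, the shift in $g$ is the response divided by $\sigma_I$. For $R$, it is the difference of the two relative responses divided by $a_{2\text{--}4}-a_1$. Table~\ref{tab:sys} collects the resulting bounds. The count in bins 2--4 is almost insensitive to the $W$ coupling, because $2\sigma_W\simeq\sigma_I$ there.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
relative error in & bins 1--4 & bins 2--4 & bin $4'$ & ratio $R$\\
\hline
photon energy scale & 9.3 & 7.5 & 6.2 & 4.3\\
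overall normalization & 3.6 & 2.7 & 1.9 & 0\\
$N_\nu$ & 4.1 & 3.1 & 1.9 & 0.6\\
$W$ amplitude $\rho$ & 0.3 & 0.2 & 1.0 & 1.3\\
\hline
\end{tabular}
\caption{Tree-level upper bounds on the shift of $g$ per unit relative error of each input.}
\label{tab:sys}
\end{table}

For comparison we estimate the energy-scale coefficient of the skewness $S$ of Ref.~\cite{AJ}. Near the peak the spectrum is approximately proportional to $(1+g\eta w)/(1+w^2)$, where $w=(s'-M_Z^2)/(M_Z\Gamma_Z)$ and $\eta=\gamma_ZC_IF_1/C_Z\simeq0.030$. A scale error shifts $w$ by $\epsilon(s-M_Z^2)/(M_Z\Gamma_Z)$ in modulus. In a window $|w|<w_0$,
\begin{equation}
\Big|\frac{\partial S}{\partial g}\Big|\simeq\frac{\eta\ln(1+w_0^2)}{2\arctan w_0},\qquad
\Big|\frac{\partial S}{\partial\epsilon}\Big|\simeq
\frac{s-M_Z^2}{M_Z\Gamma_Z}\,\frac{w_0^2}{(1+w_0^2)\arctan w_0}.
\end{equation}
The window of Ref.~\cite{AJ} at 161~GeV has $w_0=2.28$. This gives $|\partial S/\partial g|\simeq0.024$, in line with their $\delta S=2\cdot10^{-4}$ and $\delta g\simeq1\%$. The shift in $g$ is then about $2300\,\epsilon$ at 161~GeV. With the same mass window it is about $360\,\epsilon$ at 105~GeV.

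The errors (\ref{eq:AJ}) thus require the energy scale to about $4\cdot10^{-6}$ and $1.4\cdot10^{-5}$. The much smaller error (\ref{eq:main}) requires it only to $5\cdot10^{-5}$.

The energy resolution also matters less, since there is no peak to resolve. For a stochastic resolution $\delta E/E$, the net migration upwards across a bin edge is, to lowest order, $\frac12(\delta E/E)^2\,|d\Phi/d\ln v|$. Even for $\delta E/E=10\%/\sqrt{E/{\rm GeV}}$ this changes each bin content by less than 1\%. The statistical error is practically unaffected, whereas the same resolution multiplies the error of Ref.~\cite{AJ} by 2.4. The migration must still be corrected for. For such a calorimeter this requires the squared resolution to a few percent.

\section{Summary and outlook}

Counting hard single photons in the FCC-ee $Z$-pole run determines $g_Z^{\nu_e}$ with a statistical error below 0.046\%, compared with 0.5--1\% from radiative return. No additional running is needed, and the demands on the calorimeter are lower. If the veto reaches only 115~mrad, the error is still below 0.12\%. The same data give a measurement free of the luminosity, Eq.~(\ref{eq:ratio}). They also give the $\nu_e$ fraction of invisible $Z$ decays without the luminosity, $N_\nu$ or the $W$ coupling as inputs, Eq.~(\ref{eq:frac}).

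We have not established a total error. Equations~(\ref{eq:tree}), (\ref{eq:ratio}) and (\ref{eq:frac}) are bounds at tree level, and Eq.~(\ref{eq:main}) holds in the approximations of Section~5.2. Three tasks remain.
\begin{enumerate}
\item To exploit Eq.~(\ref{eq:main}) fully, the SM rate must be predicted to about $10^{-4}$. Matching a 0.5\% error on $g$ takes about $2\cdot10^{-3}$. The LEP generators aimed at 0.5--1\%~\cite{Bardin}. The full one-loop correction~\cite{Loop} will have to be combined with resummation and higher orders.
\item For the counting measurement, the luminosity, the photon efficiency and $N_\nu$ are needed to a similar relative accuracy. For the luminosity, $10^{-4}$ is the FCC-ee goal~\cite{Snowmass}.
\item Equation~(\ref{eq:veto}) assumes a hermetic detector and an exactly measured photon. Veto inefficiency, resolution tails, the beam crossing angle and backgrounds with neutrinos, such as $\tau^+\tau^-\gamma$, call for a detector simulation.
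\end{enumerate}

\begin{thebibliography}{99}
\bibitem{LEP} ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rept. 427 (2006) 257.
\bibitem{AJ} R. Aleksan and S. Jadach, Phys. Lett. B 799 (2019) 135034, arXiv:1908.06338.
\bibitem{Carena} M. Carena, A. de Gouv\^ea, A. Freitas and M. Schmitt, \emph{Invisible Z-boson decays at $e^+e^-$ colliders}, hep-ph/0308053.
\bibitem{Madison} B. Madison, arXiv:2510.18666.
\bibitem{Belle} C. H. de Lima, D. McKeen, A. Omar and D. Tuckler, \emph{Neutrino electroweak couplings and the neutrino fog at Belle II}, arXiv:2609.00121.
\bibitem{LZ} J. Liao and Y. Zhang, \emph{Constraining nonstandard neutrino interactions at electron colliders}, arXiv:2105.11215.
\bibitem{SMEFT} J. de Blas et al., \emph{Global SMEFT fits at future colliders}, arXiv:2206.08326.
\bibitem{Gabrielli} E. Gabrielli, A. Lind, L. Marzola, K. M\"u\"ursepp and E. Nardi, \emph{Testing the unitarity of the light neutrino mixing matrix}, arXiv:2603.12385.
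\bibitem{Lumi} G. Voutsinas, E. Perez, M. Dam and P. Janot, \emph{Beam-beam effects on the luminosity measurement at FCC-ee}, arXiv:1908.01698.
\bibitem{Berends} F. A. Berends, G. J. H. Burgers, C. Mana, M. Martinez and W. L. van Neerven, Nucl. Phys. B 301 (1988) 583.
\bibitem{Bardin} D. Bardin, S. Jadach, T. Riemann and Z. W\c{a}s, \emph{Predictions for $\bar\nu\nu\gamma$ production at LEP}, hep-ph/0110371.
\bibitem{DKS} L. Dixon, Z. Kunszt and A. Signer, Nucl. Phys. B 531 (1998) 3.
\bibitem{Contact} E. Ma and J. Okada, Phys. Rev. Lett. 41 (1978) 287, erratum ibid. 1759; K. J. F. Gaemers, R. Gastmans and F. M. Renard, Phys. Rev. D 19 (1979) 1605.
\bibitem{FSR} M. Benedikt et al., \emph{Future Circular Collider Feasibility Study Report, Volume 2}, Section 2.1, arXiv:2505.00274.
\bibitem{KF} E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. 41 (1985) 466.
\bibitem{Loop} F. Boudjema et al., \emph{Full one-loop electroweak radiative corrections to single photon production in $e^+e^-$}, hep-ph/0404098.
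\bibitem{Snowmass} G. Bernardi et al., \emph{The Future Circular Collider: a summary for the US 2021 Snowmass process}, arXiv:2203.06520.
\end{thebibliography}

\end{document}
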